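\documentclass[12pt]{amsart}
\usepackage[centering,scale=0.75]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\kk{\Bbbk}
\def\scA{\mathscr{A}}
\def\calA{\mathcal{A}}
\def\calI{\mathcal{I}}
\def\calY{\mathcal{Y}}
\def\calZ{\mathcal{Z}}
\def\MC{\mathcal{M}_C}
\def\bfY{\mathbf{Y}}
\def\bfN{\mathbf{N}}
\def\bfM{\mathbf{M}}
\def\bfk{\mathbf{k}}
\def\bfa{\mathbf{a}}
\def\vv{\mathbf{v}}
\def\ww{\mathbf{w}}
\def\bbV{\mathbb{V}}
\def\bbW{\mathbb{W}}
\def\sW{\mathsf{W}}
\def\tW{\widetilde{\mathsf{W}}}
\def\sm{\mathsf{m}}
\def\eps{\varepsilon}
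\def\hh{\tfrac{\hbar}{2}}
\def\pt{\mathsf{pt}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator*{\Res}{Res}
\allowdisplaybreaks

\begin{document}

\title[Generators of Orthosymplectic Coulomb Branches]{Shifted Twisted Yangians and Generators of Orthosymplectic Coulomb Branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen, Su, and Xiong constructed a homomorphism from the shifted twisted Yangian of split ADE type to the quantized Coulomb branch of an orthosymplectic quiver. We prove that its image and the Pfaffians of the even orthogonal gauge factors generate the target. For non-resonant flavor parameters, which include the zero and the generic ones, the image is exactly the algebra of invariants of an explicit elementary abelian $2$-group. We also prove that the target is a flat deformation of the non-cotangent Coulomb branch, and we obtain a finiteness theorem over $\C[\hbar]$.
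\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The quantized Coulomb branch \cite{BFN18} of an ordinary ADE quiver gauge theory is a quotient of a shifted Yangian. This was proved for dominant shifts in \cite[Appendix B]{BFN19}, and in general by Weekes \cite[Theorem A]{We}. It is the surjectivity of the Yangian map that turns Coulomb branch modules into a full subcategory of Yangian modules.

For an orthosymplectic quiver, the gauge group $G$ is a product of special orthogonal and symplectic groups, and the matter representation $\bfM$ need not be of cotangent type. Its classical Coulomb branch $\MC$ was defined by Braverman, Dhillon, Finkelberg, Raskin, and Travkin \cite{BDFRT}. Lu, Wang, and Weekes \cite{LWW} conjectured that its quantization is governed by a shifted twisted Yangian. Shen, Su, and Xiong \cite{SSX} then proposed an algebra of difference operators $\scA$ as this quantization. Their main theorem \cite[Theorem 5.6]{SSX} gives, in ADE type, a homomorphism
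\[
\Psi:{}^\iota\bfY_{\boldsymbol\mu}(\mathfrak g)\otimes H_F^*(\pt)\longrightarrow \scA\otimes_{\C[\hbar]}\C(\hbar),
\qquad b_i(u)\mapsto B_i(u),\quad h_i(u)\mapsto H_i(u),
\]
where $F$ is the flavor group. They do not determine the image of $\Psi$. They identify the $\hbar=0$ analogue of their definition with $\C[\MC]$, but do not show that $\scA$ specializes to it. This paper addresses both questions, in three steps.

\subsection*{Generators and the classical limit}

Let $E$ be the set of vertices whose gauge group is $\SO(2v)$ with $v>0$. For $J\subset E$, let $\Pf_J\in H_G^*(\pt)$ be the product of the Pfaffians at the vertices of $J$. Let $Y\subset\scA[\hbar^{-1}]$ be generated by the monopole series $B_i(u)$ and the polynomials invariant under all signed permutations. In ADE type, $Y\otimes\C(\hbar)$ is the image of $\Psi$. Theorem~\ref{thm:gen} states that, for every orthosymplectic quiver,
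\[
\scA[\hbar^{-1}]=\sum_{J\subset E}Y\cdot\Pf_J\cdot\, Y .
\]
In particular, \emph{$\Psi$ is surjective if all the orthogonal gauge groups are odd}. From this we deduce in Theorem~\ref{thm:flat} that $\scA$ has a PBW basis and, for trivial $F$, that $\scA/\hbar\scA\cong\C[\MC]$.

\subsection*{The image of the shifted twisted Yangian}

In general $\Psi$ is not surjective. The component group $(\Z/2)^E$ of the full orthogonal groups changes the signs of the Pfaffians. At a symplectic vertex $i$, the series $B_i(u)$ has a constant term involving the product of the adjacent Pfaffians, with a coefficient that may vanish. Let $\Gamma\subset(\Z/2)^E$ be the subgroup fixing all these terms. Our main result, Theorem~\ref{thm:main}, shows that after specializing to a field $\kk$ with $\hbar\neq0$,
\[
\im\Psi_\kk=\scA_\kk^{\Gamma},
\]
provided the flavor parameters avoid certain half-integral multiples of $\hbar$. Both zero and generic parameters qualify. For such parameters, surjectivity is therefore decided by the rank of a matrix over $\mathbb F_2$. Example~\ref{ex:res} shows that the hypothesis cannot be dropped.

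\subsection*{Integral forms}

In ADE type, let $\bfY\subset\scA$ be generated by the series $B_i(u)$ and $H_i(u)$ under products and the bracket $\hbar^{-1}[\,\cdot,\cdot\,]$. Theorem~\ref{thm:int} states that $\scA$ is a finite $\bfY$-module, and that $\bfY=\scA$ if $E=\emptyset$. For trivial $F$, it also shows that $\MC/\Gamma$ is the normalization of the spectrum of the Poisson algebra generated by the classical series $B_i(u)$ and $H_i(u)$.

This is close to the conjecture of \cite{LWW}, which predicts that $\MC$ normalizes a component of an affine Grassmannian islice. We do not identify our spectrum with such a component, so we do not claim that conjecture. We also do not describe the kernel of $\Psi$.

The closest earlier result is the theorem of Weekes quoted above, and several of our tools are adapted from ordinary quivers. The reduction to coweights with entries in $\{0,\pm1\}$ follows \cite[Section 6]{BFN18} and \cite{FT,We}. Removing unwanted terms by linear factors is a shuffle algebra technique \cite{FT,Ts}; see \cite{JN,MW} for recent developments. Ordering variables by position is the idea behind the KLR description of weight modules in \cite{KTWWY}, and Lemma~\ref{lem:move} is modeled on a standard argument for $q$-characters. On the twisted side, \cite{SSoX} studies weight modules for involutions without fixed vertices, and \cite{SSWX} constructs $K$-theoretic homomorphisms for theories of cotangent type. The effect of replacing $\SO$ by $\mathrm{O}$ was studied through Hilbert series in \cite{CHZ}.

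\subsection*{Organization of the paper}

Section~\ref{sec:review} recalls what we need from \cite{BFN18,SSX}. Section~\ref{sec:lead} bounds the leading terms of elements of $\scA$. Section~\ref{sec:gen} shows that the bound is attained, and proves the generation and flatness theorems. Section~\ref{sec:image} deduces the results on $\Psi$ from two propositions, which are proved in Section~\ref{sec:veri}.

\section{Quantized Coulomb branches of orthosymplectic quivers}\label{sec:review}

In this section, we fix notation, state the results we quote, and extend the Weyl group action to all signed permutations.

\subsection{Orthosymplectic quivers}
Let $Q$ be a finite graph without loops or multiple edges, with vertex set $Q_0=Q_+\sqcup Q_-$, in which every edge joins $Q_+$ to $Q_-$. We write $i\sim j$ for adjacent vertices. For $i\in Q_+$, fix an orthogonal space $\bbV_i$ and a symplectic space $\bbW_i$. For $i\in Q_-$, the types are reversed. Write their dimensions as $\vv_i=2v_i+\bar\vv_i$ and $\ww_i=2w_i+\bar\ww_i$, with $\bar\vv_i,\bar\ww_i\in\{0,1\}$. Put $G=G_1\times G_2$, where
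\[
G_1=\prod_{i\in Q_-}\Sp(\bbV_i),\qquad G_2=\prod_{i\in Q_+}\SO(\bbV_i),\qquad
\bfM=\bigoplus_{i\sim j}\bbV_i\otimes\bbV_j\oplus\bigoplus_i\bbV_i\otimes\bbW_i .
\]
We assume the anomaly cancellation condition: for $i\in Q_-$, the number $\upsilon_i=\frac12(\bar\ww_i+\sum_{j\sim i}\bar\vv_j)$ is an integer.

The flavor group $F$ is either $\prod_i\GL(w_i)$ or trivial. Let $R=H_F^*(\pt)[\hbar]$. Let $W_i(u)\in R[u]$ be the monic polynomial of degree $w_i$ whose roots are the flavor parameters at $i$. For trivial $F$ it is $u^{w_i}$.

Let $T=T_1\times T_2$ be a maximal torus, with standard coordinates $x_{i,r}$ ($1\le r\le v_i$) on $\mathfrak t=\mathfrak t_1\oplus\mathfrak t_2$. Set $S=R[x_{i,r}]$, $K=\Frac S$, and
\[
D=\bigoplus_{\mu\in X_*(T)}Kd_\mu,\qquad d_\mu f(x)=f(x+\hbar\mu)d_\mu,\qquad d_\mu d_\nu=d_{\mu+\nu}.
\]
Let $D^\circ\subset D$ consist of the operators whose coefficients have no pole along $\hbar=0$. The quotient $\bar D=D^\circ/\hbar D^\circ$ is commutative.

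Put $\calI_i=\{\pm(i,r):1\le r\le v_i\}$ and $\calI=\bigsqcup_i\calI_i$. An index $a=\pm(i,r)$ has \emph{color} $i$. We set $z_a=\pm x_{i,r}$, let $\eps_a$ be $\pm$ the corresponding coordinate cocharacter, and write $d_a=d_{\eps_a}$.

Let $\tW$ be the group of color-preserving signed permutations. It contains the Weyl group $\sW=\sW_1\times\sW_2$ of $G$, and
\[
\tW/\sW=(\Z/2)^E,\qquad E=\{j\in Q_+:\vv_j\text{ is even and positive}\}.
\]
Put $\Lambda=S^{\tW}$. For $J\subset E$, let $\Pf_J=\prod_{j\in J}\prod_rx_{j,r}$, and define $\chi_J$ by $w\Pf_J=\chi_J(w)\Pf_J$. The $\chi_J$ are all the characters of $\tW/\sW$.

Finally, put $|\mu|=\sum|\mu_{i,r}|$ and $\|\mu\|^2=\sum\mu_{i,r}^2$. The \emph{height} of $\mu$ is $\hgt\mu=(|\mu|,\|\mu\|^2)$, ordered lexicographically. The \emph{leading part} of a nonzero operator is the sum of its terms $fd_\mu$ of maximal height. This height is the height of the operator.

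\subsection{Definition}
In \cite[Section 4]{SSX}, Lagrangians $\bfN_1,\bfN_2\subset\bfM$ are chosen, stable under $G_1\times T_2\times F$ and $T_1\times G_2\times F$ respectively. For $\kappa=1,2$ put
\[
e_\mu=\prod_{\chi}\ \prod_{0\le n<-\langle\mu,\chi\rangle}\bigl(\chi-(n+\tfrac12)\hbar\bigr),\qquad
\Eu^\kappa_\mu=\prod_{\alpha}\ \prod_{0\le n<\langle\mu,\alpha\rangle}(\alpha+n\hbar),
\]
where $\chi$ runs over the weights of $\bfN_1$ and $\alpha$ over the roots of $G_\kappa$.

Let $\calA_1\subset D$ be the BFN algebra of $(G_1\times T_2,\bfN_1)$. Let $\calA_2\subset D$ be the image of the BFN algebra of $(T_1\times G_2,\bfN_2)$ under the change of Lagrangian $\sigma$. Here $\sigma$ is an automorphism of $D$ which fixes $K$ and sends the analogue of $e_\mu d_\mu$ for $\bfN_2$ to $\pm e_\mu d_\mu$. The group $\sW_1$ acts on $D$ as usual, and $\sW_2$ acts by the $\sigma$-conjugate of its usual action.

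\begin{prop}[{\cite[Sections 5 and 6]{BFN18}}]\label{prop:bfn}
The algebra $\calA_\kappa$ lies in $D^\circ$, is fixed by $\sW_\kappa$, and reduces modulo $\hbar$ to the classical BFN algebra. It has an $R$-basis with leading parts
\[
\sum_{w\in\sW_\kappa/(\sW_\kappa)_\lambda}w\Bigl(f\,\frac{e_\lambda}{\Eu^\kappa_\lambda}\,d_\lambda\Bigr).
\]
Here $\lambda$ runs over the $G_\kappa$-dominant cocharacters of $T$, and $f$ over an $R$-basis of the invariants in $S$ of the stabilizer $(\sW_\kappa)_\lambda$.
\end{prop}

This is the filtration by Schubert varieties, read through localization. The fixed points on the boundary of the orbit of $\lambda$ are non-extreme points of the convex hull of $\sW_\kappa\lambda$, so they have smaller height.

Let $\Sigma_\kappa$ be the set of nonzero elements of $\C[\mathfrak t_\kappa][\hbar]$ with no nonconstant factor in $\C[\hbar]$. It is stable under shifts. The algebra of \cite[Definition 3.2]{SSX} is
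\[
\scA=\Sigma_2^{-1}\calA_1\cap\Sigma_1^{-1}\calA_2\subset D^\circ .
\]
Let $\bar\scA\subset\bar D$ be the intersection of the reductions of $\Sigma_2^{-1}\calA_1$ and $\Sigma_1^{-1}\calA_2$. Then $\scA$ reduces into $\bar\scA$.

\begin{remark}
In \cite{SSX} the two localizations are written with $\Frac H^*_{T_\kappa}(\pt)$. The proofs there invert the elements $\alpha+n\hbar$, while a classical limit requires $\hbar$ to stay non-invertible. The sets $\Sigma_\kappa$ make this explicit. Inverting all nonzero elements of $\C[\mathfrak t_\kappa][\hbar]$ would give $\scA\otimes\C(\hbar)$, the target of $\Psi$.
\end{remark}

\subsection{Operators}
Put $U_i(u)=\prod_r(u^2-x_{i,r}^2)$ and $\bbV_i(u)=u^{\bar\vv_i}U_i(u)$. For $a=\pm(i,r)$, put $\rho_a=z_a^{\bar\vv_i}\prod_{s\ne r}(z_a^2-x_{i,s}^2)$.

For $i\in Q_+$, let $p_a(u)=W_i(u)$ if $a=+(i,r)$, and $p_a(u)=W_i(u)\prod_{j\sim i}(-1)^{v_j}U_j(u)$ if $a=-(i,r)$. Set $P_i=0$ and
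\[
\xi_a=-\frac{p_a(z_a+\hh)}{\rho_a}\,d_a,\qquad
H_i(u)=(-1)^{\vv_i}\frac{(4u^2-\hbar^2)W_i(u)W_i(-u)\prod_{j\sim i}(-1)^{v_j}U_j(u)}{\bbV_i(u-\hh)\bbV_i(u+\hh)}.
\]
For $i\in Q_-$, let $p_i(u)=u^{\upsilon_i}W_i(u)\prod_{j\sim i}\prod_s(u-x_{j,s})$. Set $P_i=p_i(0)$ and
\[
\xi_a=-\frac{p_i(z_a+\hh)}{z_a(2z_a+\hbar)\rho_a}\,d_a,\qquad
H_i(u)=\frac{p_i(u)p_i(-u)}{u^2\,U_i(u-\hh)U_i(u+\hh)}.
\]
In both cases $H_i(u)$ is even and has coefficients in $\Lambda$. For $f\in\Lambda[y]$, define
\[
B_i[f]=\sum_{a\in\calI_i}f(z_a)\xi_a-f(-\hh)\frac{P_i}{U_i(\hh)},\qquad
B_i(u)=\sum_{n\ge0}B_i[(-y-\hh)^n]\,u^{-n-1}.
\]
These are the series of \cite[Proposition 4.6 and Definition 4.7]{SSX}. Note that
\begin{equation}\label{eq:P}
B_i[U_i]=-P_i,\qquad\text{and}\qquad
P_i=\pm\delta_{\upsilon_i,0}W_i(0)\Pf_{E_i}\quad(i\in Q_-),
\end{equation}
where $E_i=\{j\in E:j\sim i\}$.

\begin{theorem}[{\cite[Proposition 4.6, Theorems 3.7 and 5.6]{SSX}}]\label{thm:ssx}\leavevmode
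\begin{enumerate}
\item The coefficients of $B_i(u)$ and $H_i(u)$ lie in $\scA$.
\item If $F$ is trivial, then $\bar\scA\cong\C[\MC]$.
\item Suppose $Q$ is the ADE Dynkin diagram of $\mathfrak g$, and let
\[
\boldsymbol\mu=\sum_{i\in Q_+}(\ww_i+2)\varpi_i^\vee+\sum_{i\in Q_-}(\ww_i-2)\varpi_i^\vee-\sum_i\vv_i\alpha_i^\vee .
\]
Then sending the generating series $b_i(u),h_i(u)$ of the shifted twisted Yangian ${}^\iota\bfY_{\boldsymbol\mu}(\mathfrak g)$ to $B_i(u),H_i(u)$ defines a homomorphism $\Psi$.
\end{enumerate}
\end{theorem}

We will also use that $\MC$ is a normal variety \cite[Lemmas 4.4.1 and 4.5.1]{BDFRT}.

\subsection{Signed permutations}
For $a\in\calI_i$ and $b\in\calI_j$ with $b\ne\pm a$, put
\[
\zeta(a,b)=\begin{cases}
\dfrac1{(z_a-z_b)(z_b-z_a-\hbar)},& i=j,\\[2mm]
\mp(z_a-z_b+\hh),& i\sim j,\ i\in Q_\pm,\\
1,&\text{otherwise}.
\end{cases}
\]
Substituting the formulas above (see also \cite[Section 6.1]{SSX}) gives
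\begin{align}
\zeta(a,b)^{-1}\xi_a\xi_b&=\zeta(b,a)^{-1}\xi_b\xi_a,\label{eq:comm}\\
(z_a+\hbar)\,\xi_a\xi_{-a}&=\hbar\Res_{u=z_a+\hbar/2}uH_i(u).\label{eq:res}
\end{align}

\begin{lemma}\label{lem:action}
The group $\tW$ acts on $D$, preserving $D^\circ$, by its usual action on $K$ and $w(\xi_a)=\xi_{wa}$. This extends the actions of $\sW_1$ and $\sW_2$. In particular, $\sW$ fixes $\scA$ and $\bar\scA$.
\end{lemma}

\begin{proof}
Consider \eqref{eq:comm}, \eqref{eq:res}, and the relations $\xi_af(x)=f(x+\hbar\eps_a)\xi_a$. They reduce any word in $K$ and the $\xi_a$ to a $K$-multiple of an ordered monomial, with one monomial for each $\mu$. These monomials form a $K$-basis of $D$, so the relations present $D$. The group $\tW$ permutes the relations, hence acts. It preserves $D^\circ$ because $\xi_a$ is $d_a$ times a function with no zero or pole along $\hbar=0$.

In its original action, $w\in\sW_\kappa$ sends $Kd_\mu$ to $Kd_{w\mu}$. It fixes $\Sigma_{3-\kappa}^{-1}\calA_\kappa$, and hence $B_i[1]$. So it sends $\xi_a$ to $\xi_{wa}$.
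\end{proof}

\section{Leading terms}\label{sec:lead}

In this section, we describe the possible leading parts of elements of $\scA$. We then reduce the problem of attaining them to finitely many coweights.

\subsection{Normalized monomials}
Call $A\subset\calI$ \emph{admissible} if it contains no pair $\{a,-a\}$. Its \emph{type} is $\bfk=(|A\cap\calI_i|)_i$, and we write $\eps_A=\sum_{a\in A}\eps_a$. For an ordering $a_1,\dots,a_k$ of $A$, define $\sm_A$ by
\begin{equation}\label{eq:m}
\xi_{a_1}\cdots\xi_{a_k}=\prod_{s<t}\zeta(a_s,a_t)\cdot\sm_A .
\end{equation}
By \eqref{eq:comm}, $\sm_A$ does not depend on the ordering. For $\mu\in X_*(T)$, put
\[
A_l(\mu)=\{a:z_a(\mu)\ge l\},\qquad \sm_\mu=\sm_{A_1(\mu)}\sm_{A_2(\mu)}\cdots .
\]
Then $w(\sm_\mu)=\sm_{w\mu}$ for all $w\in\tW$.

\begin{lemma}\label{lem:m}
The element $\sm_\mu$ is a nonzero rational multiple of $r_\mu=e_\mu(\Eu^1_\mu\Eu^2_\mu)^{-1}d_\mu$. If $a\in A$, then $\xi_a$ commutes with $\sm_A$.
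\end{lemma}

\begin{proof}
By its construction in \cite{SSX}, $\xi_a$ is a nonzero rational multiple of $r_{\eps_a}$. We compare $r_\mu r_\nu$ with $r_{\mu+\nu}$ one root or weight at a time. A root or weight contributes equally to both unless it has strictly opposite signs on $\mu$ and $\nu$. Its restriction to $\mathfrak t$ has the form $0$, $z_a$, $2z_a$, or $z_a+z_b$.

Thus in $r_{\eps_{a_1}}\cdots r_{\eps_{a_k}}$ only $\pm(z_a-z_b)$ matter, where $a=a_s$, $b=a_t$, and $s<t$. If $a,b$ have the same color, both are roots, and they give the extra denominators $z_a-z_b$ and $z_b-z_a-\hbar$. If the colors are adjacent, exactly one is a weight of $\bfN_1$, with multiplicity one. It gives the extra numerator $\pm(z_a-z_b+\hh)$. Hence $\sm_A\in\mathbb Q^\times r_{\eps_A}$.

If $A\supset A'$, no root or weight has strictly opposite signs on $\eps_A$ and $\eps_{A'}$. Both assertions follow.
\end{proof}

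\subsection{An upper bound}
From now on, $\lambda$ denotes a cocharacter with $\lambda_{i,1}\ge\dots\ge\lambda_{i,v_i}\ge0$ for all $i$. These represent the $\tW$-orbits. Let $\tW_\lambda$ be the stabilizer, and put
\[
S_\lambda=S^{\tW_\lambda},\qquad \Pf^\lambda_J=\prod_{j\in J}\ \prod_{r:\lambda_{j,r}=0}x_{j,r}.
\]
For $f\in S_\lambda$, define
\[
M_{\lambda,J}(f)=\sum_{w\in\tW/\tW_\lambda}\chi_J(w)\,w\bigl(f\Pf_J^\lambda\,\sm_\lambda\bigr).
\]
This is a $\chi_J$-eigenvector of $\tW$. Conversely, let a $\chi_J$-eigenvector lie in $\bigoplus_{\mu\in\tW\lambda}S\sm_\mu$. Its coefficient of $\sm_\lambda$ is a $\chi_J$-eigenvector of $\tW_\lambda$, and so lies in $\Pf_J^\lambda S_\lambda$. The eigenvector is therefore of the form $M_{\lambda,J}(f)$.

\begin{prop}\label{prop:upper}\leavevmode
\begin{enumerate}
\item The leading part of a nonzero element of $\scA$ is a sum of elements $M_{\lambda,J}(f)$. For $\bar\scA$, it is the reduction of such a sum.
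\item We have $\scA\cap\hbar D^\circ=\hbar\scA$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Write the leading part as $\sum f_\mu\sm_\mu$ with $f_\mu\in K$. Since $\Eu_\mu^2\in\Sigma_2$, Proposition~\ref{prop:bfn} for $\calA_1$ and Lemma~\ref{lem:m} give $f_\mu\in\Sigma_2^{-1}S$. In the same way, $f_\mu\in\Sigma_1^{-1}S$. Elements of $\Sigma_1$ are coprime to elements of $\Sigma_2$, so $f_\mu\in S$. The leading part is $\sW$-invariant by Lemma~\ref{lem:action}. Now decompose it by orbits and by characters of $\tW/\sW$. The argument for $\bar\scA$ is identical.

(2) The basis in Proposition~\ref{prop:bfn} stays linearly independent over $R/\hbar R$ in $\bar D$. Hence $\calA_\kappa\cap\hbar D^\circ=\hbar\calA_\kappa$. This property passes to the localizations and to their intersection.
\end{proof}

\subsection{Reduction to small coweights}
\begin{definition}
An additive subgroup $\calZ\subset D$ \emph{realizes} $(\lambda,J)$ if, for every $f\in S_\lambda$, it contains an element $M_{\lambda,J}(f)+(\text{terms of smaller height})$.
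\end{definition}

By Proposition~\ref{prop:upper}(1) and induction on height, a subgroup of $\scA$ realizing every $(\lambda,J)$ equals $\scA$. The same holds for $R[\hbar^{-1}]$-submodules of $\scA[\hbar^{-1}]$.

Call $\lambda=\omega$ \emph{small} if its entries lie in $\{0,1\}$. Then $\tW\omega$ consists of the $\eps_A$ with $A$ admissible of a fixed type. Moreover, $\hgt\mu<\hgt\omega$ if and only if $|\mu|<|\omega|$.

\begin{lemma}\label{lem:small}
Let $\calY\subset D$ be a subring realizing $(\omega,\emptyset)$ for all small $\omega$. Let $\calZ\subset D$ be a right $\calY$-submodule realizing $(\omega,J)$ for all small $\omega$. Then $\calZ$ realizes $(\lambda,J)$ for all $\lambda$.
\end{lemma}

\begin{proof}
Write $\lambda=\omega_1+\dots+\omega_n$, where $\omega_l=\eps_{A_l(\lambda)}$. For $f_l\in S_{\omega_l}$, the module $\calZ$ contains
\[
M_{\omega_1,J}(f_1)M_{\omega_2,\emptyset}(f_2)\cdots M_{\omega_n,\emptyset}(f_n)
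\]
up to terms with $|\mu|<|\lambda|$. This product is a $\chi_J$-eigenvector. Its terms have $\mu=\sum_l\eps_{A_l}$, with $A_l$ of the same type as $A_l(\lambda)$. So $|\mu|\le|\lambda|$, and
\[
\|\mu\|^2\le\sum_{l,l'}\min(|A_l|,|A_{l'}|)=\|\lambda\|^2 .
\]
Equality holds exactly when $A_1\supset A_2\supset\cdots$, that is, when $\mu\in\tW\lambda$ and $A_l=A_l(\mu)$. Up to smaller height, the product is therefore $M_{\lambda,J}(f)$, where
\[
f=\prod_lf_l\bigl(x+\hbar(\omega_1+\dots+\omega_{l-1})\bigr).
\]
The $l$th factor ranges over an $R$-algebra containing, for each $i$, the power sums of the $x_{i,r}$ with $\lambda_{i,r}\ge l$. For $l=1$ this algebra also contains the even power sums of the $x_{i,r}$ with $\lambda_{i,r}=0$. These power sums generate $S_\lambda$, so the products $f$ span $S_\lambda$.
\end{proof}

\section{Generators and the classical limit}\label{sec:gen}

In this section, $Q$ is an arbitrary orthosymplectic quiver. Let $Y\subset\scA[\hbar^{-1}]$ be the $R[\hbar^{-1}]$-subalgebra generated by $\Lambda$ and the coefficients of the $B_i(u)$. It contains every $B_i[f]$.

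\subsection{Generators}
We write $Y\Pf_JY$ for the $Y$-bimodule generated by $\Pf_J$.

\begin{theorem}\label{thm:gen}
The bimodule $Y\Pf_JY$ realizes $(\lambda,J)$ for every $\lambda$. Consequently,
\[
\scA[\hbar^{-1}]=\sum_{J\subset E}Y\Pf_JY .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:small}, it suffices to treat a small $\omega$ and every $J$. Put $A=A_1(\omega)$ and $k=|A|$. Choose an ordering $\bfa=(a_1,\dots,a_k)$ of $A$, with colors $i_1,\dots,i_k$. Choose also $0\le m\le k$ and $g\in\Lambda[\hbar^{-1}][y_1,\dots,y_k]$. Expand
\[
g\prod_{s<t,\ i_s=i_t}(y_t-y_s-\hbar)=\sum_ng_n\,y_1^{n_1}\cdots y_k^{n_k},
\]
and consider
\[
X=\sum_ng_n\,B_{i_1}[y^{n_1}]\cdots B_{i_m}[y^{n_m}]\,\Pf_J\,B_{i_{m+1}}[y^{n_{m+1}}]\cdots B_{i_k}[y^{n_k}]\in Y\Pf_JY .
\]

We compute $X$ modulo terms with $|\mu|<k$. It is a sum over sequences $b_t\in\calI_{i_t}$ containing no opposite pair. In the term of such a sequence, $y_t$ is evaluated at $z_{b_t}+\hbar\,\#\{s<t:b_s=b_t\}$. If an index is repeated, its first two occurrences make a factor $y_t-y_s-\hbar$ vanish. Only orderings of admissible sets remain, and their sum is a $\chi_J$-eigenvector.

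Let $\mathfrak S$ be the group of color-preserving permutations of $A$. Let $\delta$ be the product, over the colors, of the Vandermonde determinants in the $z_a$ with $a\in A$. By \eqref{eq:m}, the remaining sum is $M_{\omega,J}(f')$, where
\begin{equation}\label{eq:sym}
f'=\pm\sum_{w\in\mathfrak S}w\Bigl(\frac{g(z_{a_1},\dots,z_{a_k})\,\phi_{\bfa,m}}{\delta}\Bigr)
\end{equation}
and
\[
\phi_{\bfa,m}=\prod_{\substack{s<t\\ i_s\sim i_t}}(z_{a_s}-z_{a_t}+\hh)\prod_{\substack{s\le m\\ i_s\in J}}(z_{a_s}+\hbar)\prod_{\substack{s>m\\ i_s\in J}}z_{a_s}.
\]

The polynomials $\phi_{\bfa,m}$ have no common complex zero with $\hbar\ne0$. Indeed, given a point, order $A$ so that $\operatorname{Re}(z_{a_s}/\hbar)$ weakly decreases, and let $m$ be the number of these real parts that are nonnegative. Then every factor of $\phi_{\bfa,m}$ is nonzero. By the Nullstellensatz,
\[
1=\sum_{\bfa,m}h_{\bfa,m}\phi_{\bfa,m},\qquad h_{\bfa,m}\in\C[\hbar^{\pm1}][z_a:a\in A].
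\]
Now let $f\in S_\omega$. Using power sums, we see that $S_\omega\subset\Lambda[z_a:a\in A]$. So for each $(\bfa,m)$ we can choose $g$ with $g(z_{a_1},\dots,z_{a_k})=\pm f\delta h_{\bfa,m}/|\mathfrak S|$. The corresponding expressions \eqref{eq:sym} add up to $f$.
\end{proof}

\subsection{The classical limit}
\begin{theorem}\label{thm:flat}
The algebra $\scA$ realizes every $(\lambda,J)$. Hence it has an $R$-basis with leading parts $M_{\lambda,J}(f)$, where $f$ runs over an $R$-basis of $S_\lambda$. Reduction gives an isomorphism $\scA/\hbar\scA\cong\bar\scA$. In particular, for trivial $F$, the algebra $\scA$ is a flat deformation of $\C[\MC]$.
\end{theorem}

\begin{proof}
Suppose $\scA$ realizes all pairs of height less than $\hgt\lambda$. By Proposition~\ref{prop:upper}(1) and induction, we then have the following lifting property. Every element of $\bar\scA$ of height less than $\hgt\lambda$ lifts to an element of $\scA$ of height less than $\hgt\lambda$.

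Let $0\ne f\in S_\lambda$. By Theorem~\ref{thm:gen}, some $X\in\scA[\hbar^{-1}]$ has leading part $M_{\lambda,J}(f)$. Choose such an $X$ and $n\ge0$ with $\hbar^nX\in\scA$, so that $n$ is as small as possible. Suppose $n>0$. Then the reduction of $\hbar^nX$ has only terms of height less than $\hgt\lambda$. Lift it to $X'\in\scA$ with the same property. By Proposition~\ref{prop:upper}(2), $\hbar^nX-X'\in\hbar\scA$. Thus $X-\hbar^{-n}X'$ contradicts the minimality of $n$. So $X\in\scA$, which proves the first assertion.

The basis now follows from Proposition~\ref{prop:upper}(1). The reduction map is surjective by the lifting property, and injective by Proposition~\ref{prop:upper}(2). The last assertion follows from Theorem~\ref{thm:ssx}(2).
\end{proof}

\subsection{Specialization}
From now on, $\kk$ is a field with a homomorphism $R\to\kk$ under which $\hbar\ne0$. Define $D_\kk$ as before, with $\kk[x_{i,r}]$ in place of $S$. The group $\tW$ acts on it by the proof of Lemma~\ref{lem:action}.

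By Theorem~\ref{thm:gen}, the only denominators occurring in $\scA[\hbar^{-1}]$ are $\hbar$ and the $\alpha+n\hbar$. So $\scA_\kk=\scA\otimes_R\kk$ maps to $D_\kk$. The leading parts of the basis in Theorem~\ref{thm:flat} stay independent there. Hence the map is injective, and Proposition~\ref{prop:upper}(1) holds for $\scA_\kk$. Theorem~\ref{thm:gen} holds for $\scA_\kk$ and the $\kk$-span $Y_\kk$ of the image of $Y$.

\section{The image of the shifted twisted Yangian}\label{sec:image}

In this section, we prove the main theorems, assuming Propositions~\ref{prop:tors} and~\ref{prop:ade}.

\subsection{The Cartan series and the group $\Gamma$}
\begin{lemma}\label{lem:H}
If $Q$ is of ADE type, the coefficients of the $H_i(u)$ generate $\Lambda$ over $R$.
\end{lemma}

\begin{proof}
Up to a unit of $R(\!(u^{-1})\!)$, the series $H_i(u)$ equals
\[
\frac{\prod_{j\sim i}U_j(u)}{U_i(u-\hh)U_i(u+\hh)}.
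\]
Divide by the leading power of $u$ and take the logarithm. Put $\pi_{j,n}=\sum_rx_{j,r}^{2n}$. The coefficient of $u^{-2n}$ is $\frac1n\sum_jc_{ij}\pi_{j,n}$ plus an $R$-linear combination of $1$ and the $\pi_{i,n'}$ with $n'<n$. The Cartan matrix $(c_{ij})$ is invertible, so we obtain all $\pi_{j,n}$ by induction on $n$.
\end{proof}

Thus $\im\Psi=Y\otimes\C(\hbar)$. The Yangian relations have coefficients in $\C[\hbar]$, so $\Psi$ specializes to a homomorphism $\Psi_\kk$ into $\scA_\kk$. Its image is $Y_\kk$.

\begin{definition}
Let $\Gamma\subset\tW/\sW$ be the subgroup fixing every $P_i\in S$. Let $\Gamma_\kk$ be the subgroup fixing every $P_i\in\kk[x_{i,r}]$.
\end{definition}

By \eqref{eq:P}, $\Gamma_\kk$ consists of the $\gamma\in(\Z/2)^E$ such that
\[
\sum_{j\in E_i}\gamma_j=0\qquad\text{for all $i\in Q_-$ with $\upsilon_i=0$ and $W_i(0)\ne0$ in $\kk$}.
\]
This group fixes each $B_i(u)$, and hence $Y_\kk$. By Theorem~\ref{thm:gen} it acts on $\scA_\kk$, and the action on the Pfaffians is faithful. Similarly, $\Gamma$ fixes $Y$ and acts on $\scA=\scA[\hbar^{-1}]\cap D^\circ$.

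\begin{definition}
The field $\kk$ is \emph{non-resonant} if $W_i(u)$ has no root in $(\frac12+\Z)\hbar$ for $i\in Q_+$, and no root in $(\Z\setminus\{0\})\hbar$ for $i\in Q_-$.
\end{definition}

For example, $\Frac R$ is non-resonant. If $F$ is trivial, every $\kk$ is non-resonant.

\subsection{Two propositions}
Put $\Delta=\Pf_E^2\in\Lambda$.

\begin{prop}\label{prop:tors}
Suppose $\kk$ is non-resonant. If $\Delta$ acts locally nilpotently on a left $Y_\kk$-module $L$, then $L=0$.
\end{prop}

Since $\scA/\hbar\scA$ is commutative, $\scA$ is closed under $\hbar^{-1}[\,\cdot,\cdot\,]$. Let $\bfY\subset\scA$ be the smallest $R$-subalgebra that is closed under this bracket and contains the coefficients of all $B_i(u)$ and $H_i(u)$. Then $\bfY\subset Y\cap\scA^\Gamma$.

\begin{prop}\label{prop:ade}
If $Q$ is of ADE type, then $\bfY$ realizes $(\lambda,\emptyset)$ for every $\lambda$.
\end{prop}

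Both propositions will be used through the next lemma.

\begin{lemma}\label{lem:delta}
For each $X\in\scA_\kk^{\Gamma_\kk}$ there is an $n$ with $\Delta^nX\in Y_\kk$. If $Q$ is of ADE type and $F$ is trivial, the same holds for $\scA^\Gamma$ and $\bfY$.
\end{lemma}

\begin{proof}
Write $\calY$ for $Y_\kk$ or $\bfY$. It contains $\Lambda$, and it contains the $P_i$ by \eqref{eq:P}. It realizes every $(\lambda,\emptyset)$, by Theorem~\ref{thm:gen} or Proposition~\ref{prop:ade}. In both cases, each nonzero $P_i$ is a unit times $\Pf_{E_i}$.

The leading part of $X$ is a sum of elements $M_{\lambda,J}(f)$ with $\chi_J$ trivial on the group in question. Such a $J$ is a symmetric difference of sets $E_i$ with $P_i\ne0$. The product of these $P_i$ is a unit times $\Pf_J$ times squares of Pfaffians. Hence $\Delta^n/\Pf_J\in\calY$ for large $n$. Now
\[
\Delta^nM_{\lambda,J}(f)=\frac{\Delta^n}{\Pf_J}\cdot M_{\lambda,\emptyset}\bigl(f\Pf_J\Pf_J^\lambda\bigr).
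\]
So we can subtract an element of $\calY$ from $\Delta^nX$ and obtain an invariant of smaller height. The lemma follows by induction.
\end{proof}

\subsection{Main theorems}
\begin{theorem}\label{thm:main}
Let $Q$ be of ADE type.
\begin{enumerate}
\item We have $\scA\otimes\C(\hbar)=\sum_{J\subset E}\im\Psi\cdot\Pf_J\cdot\im\Psi$, and likewise over every $\kk$. If $E=\emptyset$, then $\Psi$ and all $\Psi_\kk$ are surjective.
\item If $\kk$ is non-resonant, then
\[
\im\Psi_\kk=\scA_\kk^{\Gamma_\kk}.
\]
In this case, $\Psi_\kk$ is surjective if and only if the sets $E_i$ with $P_i\ne0$ in $\kk[x_{i,r}]$ span $\mathbb F_2^E$.
\item If these sets $E_i$ are pairwise disjoint, then (2) holds for every $\kk$.
\end{enumerate}
For arbitrary $Q$, the same statements hold with $Y\otimes\C(\hbar)$ and $Y_\kk$ in place of the images.
\end{theorem}

\begin{proof}
Part (1) is Theorem~\ref{thm:gen} together with Lemma~\ref{lem:H}.

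For (2), Lemma~\ref{lem:delta} shows that $\Delta$ acts locally nilpotently on the left $Y_\kk$-module $\scA_\kk^{\Gamma_\kk}/Y_\kk$. This module vanishes by Proposition~\ref{prop:tors}. The criterion follows because $\Gamma_\kk$ acts faithfully.

For (3), averaging (1) over $\Gamma_\kk$ shows that $\scA_\kk^{\Gamma_\kk}$ is the sum of the $Y_\kk\Pf_JY_\kk$ with $\chi_J$ trivial on $\Gamma_\kk$. By disjointness, each such $\Pf_J$ is a scalar times a product of $P_i$'s. So it lies in $Y_\kk$.
\end{proof}

For trivial $F$, the image of $\Psi$ is thus $\scA^\Gamma\otimes\C(\hbar)$. By Theorem~\ref{thm:flat}, $\scA^\Gamma$ is a flat deformation of $\C[\MC/\Gamma]$. In the next theorem, $\MC$ carries the Poisson bracket induced by $\scA$.

\begin{theorem}\label{thm:int}
Let $Q$ be of ADE type.
\begin{enumerate}
\item The algebra $\scA$ is a finitely generated right $\bfY$-module.
\item If $\Gamma=\tW/\sW$, then $\bfY=\scA^\Gamma$. In particular, $\bfY=\scA$ if $E=\emptyset$.
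\item Let $F$ be trivial, and let $\bar\bfY\subset\C[\MC]$ be the Poisson subalgebra generated by the coefficients of the $B_i(u)$ and $H_i(u)$. Then $\bar\bfY$ is a finitely generated algebra, and $\MC/\Gamma\to\Spec\bar\bfY$ is the normalization. If $E=\emptyset$, then $\bar\bfY=\C[\MC]$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\omega$ be small. For $g\in\Lambda$, we have
\[
M_{\omega,J}(f)\,g=M_{\omega,J}\bigl(f\cdot g(x+\hbar\omega)\bigr).
\]
The shift by $\hbar\omega$ is an automorphism of $S_\omega$, and $S_\omega$ is finite over $\Lambda$. By Theorem~\ref{thm:flat}, some finitely generated right $\Lambda$-submodule of $\scA$ therefore realizes all of the finitely many pairs $(\omega,J)$. By Proposition~\ref{prop:ade} and Lemma~\ref{lem:small}, the right $\bfY$-module it generates realizes every $(\lambda,J)$. So this module is $\scA$.

(2) The leading part of an element of $\scA^\Gamma$ involves only $J=\emptyset$. Apply Proposition~\ref{prop:ade} and induction on height.

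(3) The algebra $\bar\bfY$ is the reduction of $\bfY$. By (1), $\C[\MC]$ is finite over it, so $\bar\bfY$ is finitely generated by the Artin--Tate lemma. Lemma~\ref{lem:delta} gives $\bar\bfY\subset\C[\MC]^\Gamma\subset\bar\bfY[\Delta^{-1}]$. Hence $\MC/\Gamma\to\Spec\bar\bfY$ is finite and birational, with normal source. The last assertion follows from (2).
\end{proof}

\begin{example}
Consider the chain
\[
\SO(2)-\Sp(2)-\SO(4)-\cdots-\SO(2n-2)-\Sp(2n-2),
\]
with framing of dimension $2n$ at the last vertex only. The equations defining $\Gamma_\kk$ say that all the $\gamma_j$ are equal. If no flavor parameter is zero, they also force $\gamma=0$. So $\Psi_\kk$ is surjective for generic flavor parameters. For zero parameters, its image is the algebra of invariants of a nontrivial involution.
\end{example}

\begin{example}\label{ex:res}
Take type $A_4$ with $Q_+=\{1,3\}$, $\vv=(2,0,2,0)$, and $\ww=(0,0,2,0)$. Write $x_j=x_{j,1}$ and $\xi_j^\pm=\xi_{\pm(j,1)}$. Then $P_2=x_1x_3$ and $P_4=-x_3$, so $\Gamma_\kk$ is trivial. The algebra $\scA_\kk$ is the tensor product of the algebras generated by $x_j,\xi_j^\pm$ for $j=1,3$.

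Choose the resonant value $W_3(u)=u-\hh$. Then $\xi_3^\pm=\mp x_3d_3^{\pm1}$. The action on $\kk[x_3]/(x_3)$ gives a character of the second factor which kills $x_3$ and $\xi_3^\pm$. This character kills $B_2(u)$, $B_3(u)$, and $B_4(u)$. So it maps $Y_\kk$ into the invariants of the sign change at vertex $1$. Hence $x_1\notin\im\Psi_\kk$.

For trivial $F$ and $\hbar=0$, the same argument applies at the point $x_3=\xi_3^\pm=0$, where the Poisson bracket of the second factor vanishes. Thus $x_1\notin\bar\bfY$, and the normalization in Theorem~\ref{thm:int}(3) is needed.
\end{example}

\section{Proofs of the two propositions}\label{sec:veri}

\subsection{Proof of Proposition~\ref{prop:tors}}
After extending scalars, we may assume that $\kk$ is algebraically closed. In this subsection we write $\Lambda$ for $\Lambda\otimes_R\kk$. A closed point $q$ of $\Spec\Lambda$ is given by the polynomials $U_i^q$, where the superscript denotes evaluation at $q$. We call each factor $u^2-c^2$ of $U_i^q(u)$ a \emph{particle} of color $i$ at $\pm c$. Let $\Supp L$ be the support of $L$ as a $\Lambda$-module.

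\begin{lemma}\label{lem:move}
Let $L$ be a left $Y_\kk$-module, and let $q\in\Supp L$ have a particle of color $i$ at $\pm c$. Suppose $U_i^q(c+\hbar)\ne0$ and $H_i^q(u)$ has a pole at $c+\hh$. Then the point $q'$ obtained by moving this particle to $\pm(c+\hbar)$ lies in $\Supp L$.
\end{lemma}

\begin{proof}
Suppose $L_{q'}=0$, and let $\eta\in L$. We find $t\in\Lambda$ with $t\eta=0$ and $t(q)\ne0$. This shows $L_q=0$, a contradiction.

The operator $B_i[f]$ vanishes when $(y+\hh)U_i(y)$ divides $f$. So the $\Lambda$-module $\{B_i[f]\eta:f\in\Lambda[y]\}$ is finitely generated. It is therefore killed by some $s\in\Lambda$ with $s(q')\ne0$.

Write $s$ in terms of power sums, and replace each $\pi_{i,n}$ by $\pi_{i,n}+(y+\hbar)^{2n}-y^{2n}$. This gives $\tilde s\in\Lambda[y]$ with $\xi_as=\tilde s(z_a)\xi_a$ for all $a\in\calI_i$, and $\tilde s^q(c)=s(q')\ne0$. After adding a scalar multiple of $U_i(y)$, we may also assume $\tilde s^q(-c-\hbar)\ne0$. Put $g=(y+\hh)\tilde s$. Then $B_i[gf]=B_i[(y+\hh)f]\,s$, and so
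\[
B_i[gf]\,B_i[f']\,\eta=0\qquad\text{for all }f,f'\in\Lambda[y].
\]

For $n\ge0$, expand
\[
g(y_2)(y_1-y_2)^{2n}(y_2-y_1-\hbar)=\sum_lf_l(y_1)y_2^l,
\]
and put $t_n=\sum_lB_i[gf_l]B_i[y^l]$. Then $t_n\eta=0$. We compute $t_n$.

The constant terms of the two factors do not contribute, because $g(-\hh)=0$. Consider the term $\xi_a\xi_b$.
\begin{itemize}
\item If $b=a$, then $y_2=y_1+\hbar$, and the term vanishes.
\item If $b\ne\pm a$, then $(z_b-z_a-\hbar)\xi_a\xi_b=\sm_{\{a,b\}}/(z_a-z_b)$ is antisymmetric in $a,b$. The remaining factors are symmetric, so these terms cancel in pairs.
\item If $b=-a$, then $y_1=z_a$ and $y_2=-z_a-\hbar$.
\end{itemize}
By \eqref{eq:res}, we obtain
\[
t_n=-2\cdot4^n\hbar\sum_{a\in\calI_i}\Res_{u=z_a+\hbar/2}u^{2n}\Omega(u),\qquad
\Omega(u)=u\,g(u-\hh)\,g(-u-\hh)\,H_i(u).
\]
The function $\Omega$ is odd, and its poles lie among the distinct points $\pm(z_a+\hh)$. Its residues at opposite points agree. Hence $t_n$ is $-4^n\hbar$ times the coefficient of $u^{-2n-1}$ in the expansion of $\Omega$ at infinity. In particular, $t_n\in\Lambda$.

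We have $c+\hh\ne0$, since otherwise $c+\hbar=-c$ would be a root of $U_i^q$. By the choice of $\tilde s$, the function $\Omega^q$ then has a pole at $c+\hh$. It is odd and not a polynomial, so $t_n(q)\ne0$ for some $n$.
\end{proof}

Call a particle at $\pm c$ \emph{special} if its color is in $Q_+$ and $c\in\Z\hbar$, or its color is in $Q_-$ and $c\in(\frac12+\Z)\hbar$. Its \emph{distance} is $|c/\hbar|\in\frac12\Z_{\ge0}$.

Suppose $q\in\Supp L$ has a special particle of color $i$ at distance $n$, and no special particle at distance $n+\frac12$ or $n+1$. We check that Lemma~\ref{lem:move} applies with $c=n\hbar$.

A particle of color $i$ at $\pm(c+\hbar)$ would be special, as would a particle of adjacent color at $\pm(c+\hh)$. So $U_i^q(c+\hbar)\ne0$, and $U_j^q(c+\hh)\ne0$ for $j\sim i$. Non-resonance gives $W_i(\pm(c+\hh))\ne0$. The only other factor of the numerator of $H_i^q$ that can vanish at $c+\hh$ is $4u^2-\hbar^2$. This happens when $i\in Q_+$ and $c=0$, and then $U_i^q(u-\hh)$ has a zero of order at least two. In every case $H_i^q$ has a pole at $c+\hh$. So the particle can be moved to distance $n+1$ without leaving $\Supp L$.

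Now suppose $L\ne0$, and choose a closed point of $\Supp L$, with $k_0$ special particles. Consider the points obtained from it by such moves. We claim that, for $0\le k\le k_0$ and every $N\ge0$, one of them has at least $k$ special particles at distance greater than $N$.

This is clear for $k=0$. Assume it for $k<k_0$, and take a point with $k$ special particles beyond $N+2$. If another special particle lies beyond $N$, we are done. Otherwise, the farthest of the remaining special particles can be moved repeatedly until it passes $N$. This proves the claim.

Take $k=k_0$ and $N=0$. The resulting point of $\Supp L$ has no special particle at $0$, so $\Delta$ does not vanish there. This is impossible if $\Delta$ acts locally nilpotently on $L$. \qed

\subsection{Proof of Proposition~\ref{prop:ade}}
Let $0\le k_j\le v_j$ for all $j$. Let $g$ be a polynomial over $R$ in $k_j$ variables of each color $j$, symmetric in each color. We claim that $\bfY$ contains an element $C_\bfk(g)$ with
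\begin{equation}\label{eq:C}
C_\bfk(g)\equiv\sum_{A\text{ of type }\bfk}g(z_A)\,\sm_A
\end{equation}
modulo terms with $|\mu|<\sum_jk_j$. Here $A$ runs over admissible sets, and $z_A=(z_a)_{a\in A}$.

The claim implies the proposition. Indeed, $\Lambda\subset\bfY$ by Lemma~\ref{lem:H}. For small $\omega$, the $\Lambda$-module $S_\omega$ is spanned by the elements $g(z_{A_1(\omega)})$. So $\bfY$ realizes $(\omega,\emptyset)$, and Lemma~\ref{lem:small} applies.

We prove the claim by induction, starting from $\bfk=0$. Let $\bfk\ne0$. Since the Cartan matrix is positive definite, there is a vertex $i$ with $k_i>0$ and
\[
\ell:=2k_i-\sum_{j\sim i}k_j-1\ge0 .
\]
Let $\bfk'$ be obtained from $\bfk$ by lowering $k_i$ by one. Single out a variable $y$ of color $i$, and write $g=\sum_ny^ng_n$. Define
\[
X=\frac1\hbar\sum_n\Bigl(B_i[y^{n+\ell}]\,C_{\bfk'}(g_n)-C_{\bfk'}(g_n)\,B_i[y^n(y-\hbar)^\ell]\Bigr).
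\]
Since $y^\ell-(y-\hbar)^\ell$ is divisible by $\hbar$, we have $X\in\bfY$.

Modulo lower terms, $X$ is a sum over pairs $(a,A')$, with $a\in\calI_i$, $A'$ of type $\bfk'$, and $-a\notin A'$. Suppose first that $a\in A'$. The two products contribute $\xi_a\sm_{A'}$ and $\sm_{A'}\xi_a$. By the symmetry of $g$, both have the coefficient
\[
z_a^\ell\,g(z_a,\,z_a+\hbar,\,z_{A'\setminus\{a\}}).
\]
They cancel by Lemma~\ref{lem:m}.

In the remaining terms, $A=A'\sqcup\{a\}$ is admissible of type $\bfk$. Put
\[
Z(y)=\prod_{b\in A\cap\calI_i}(y-z_b),\qquad N(y)=\prod_{j\sim i}\ \prod_{b\in A\cap\calI_j}(y-z_b).
\]
By \eqref{eq:m}, the coefficient of $g(z_A)\sm_A$ in $X$ is, up to a sign depending only on $\bfk$ and $i$,
\[
\frac1\hbar\sum_{a\in A\cap\calI_i}\left(\frac{z_a^\ell\,N(z_a+\hh)}{\prod_{b}(z_a-z_b)(z_a+\hbar-z_b)}-\frac{(z_a-\hbar)^\ell\,N(z_a-\hh)}{\prod_{b}(z_a-z_b)(z_a-\hbar-z_b)}\right),
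\]
where $b$ runs over $(A\cap\calI_i)\setminus\{a\}$. This is the sum of the residues of
\[
\frac{y^\ell\,N(y+\hh)}{Z(y)\,Z(y+\hbar)}
\]
at its finite poles $y=z_a$ and $y=z_a-\hbar$. By the choice of $\ell$, this function is $y^{-1}+O(y^{-2})$ at infinity. So the sum equals $1$, and $\pm X$ satisfies \eqref{eq:C}. \qed

\begin{thebibliography}{KTWWY}

\bibitem[BDFRT]{BDFRT} A.~Braverman, G.~Dhillon, M.~Finkelberg, S.~Raskin, and R.~Travkin, \emph{Coulomb branches of noncotangent type}, arXiv:2201.09475.

\bibitem[BFN18]{BFN18} A.~Braverman, M.~Finkelberg, and H.~Nakajima, \emph{Towards a mathematical definition of Coulomb branches of $3$-dimensional $\mathcal N=4$ gauge theories, II}, Adv. Theor. Math. Phys. \textbf{22} (2018), 1071--1147.

\bibitem[BFN19]{BFN19} A.~Braverman, M.~Finkelberg, and H.~Nakajima, \emph{Coulomb branches of $3d$ $\mathcal N=4$ quiver gauge theories and slices in the affine Grassmannian}, with appendices by the authors and J.~Kamnitzer, R.~Kodera, B.~Webster, and A.~Weekes, Adv. Theor. Math. Phys. \textbf{23} (2019), 75--166.

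\bibitem[CHZ]{CHZ} S.~Cabrera, A.~Hanany, and Z.~Zhong, \emph{Nilpotent orbits and the Coulomb branch of $T^\sigma(G)$ theories: special orthogonal vs orthogonal gauge group factors}, JHEP \textbf{11} (2017), 079.

\bibitem[FT]{FT} M.~Finkelberg and A.~Tsymbaliuk, \emph{Shifted quantum affine algebras: integral forms in type $A$}, Arnold Math. J. \textbf{5} (2019), 197--283.

\bibitem[JN]{JN} S.~Jindal and A.~Negu\c{t}, \emph{The loop-nilpotent cohomological Hall algebra}, arXiv:2607.23544.

\bibitem[KTWWY]{KTWWY} J.~Kamnitzer, P.~Tingley, B.~Webster, A.~Weekes, and O.~Yacobi, \emph{On category $\mathcal O$ for affine Grassmannian slices and categorified tensor products}, Proc. Lond. Math. Soc. \textbf{119} (2019), 1179--1233.

\bibitem[LWW]{LWW} K.~Lu, W.~Wang, and A.~Weekes, \emph{Shifted twisted Yangians and affine Grassmannian islices}, arXiv:2510.10652.

\bibitem[MW]{MW} D.~Muthiah and A.~Weekes, \emph{Coulomb branches, quantized zastavas, Kac polynomials, and shuffle algebras}, arXiv:2607.24711.

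\bibitem[SSoX]{SSoX} Y.~Shen, L.~Song, and R.~Xiong, \emph{On weight modules over truncated shifted iYangians}, arXiv:2607.27596.

\bibitem[SSWX]{SSWX} Y.~Shen, C.~Su, Z.~Wang, and R.~Xiong, \emph{Quivers with involutions and shifted affine iquantum groups via Coulomb branches}, arXiv:2610.32400.

\bibitem[SSX]{SSX} Y.~Shen, C.~Su, and R.~Xiong, \emph{Quantized Coulomb branches of separated cotangent type and orthosymplectic quivers}, arXiv:2608.16091.

\bibitem[Ts]{Ts} A.~Tsymbaliuk, \emph{Difference operators via GKLO-type homomorphisms: shuffle approach and application to quantum $Q$-systems}, arXiv:2207.02804.

\bibitem[We]{We} A.~Weekes, \emph{Generators for Coulomb branches of quiver gauge theories}, arXiv:1903.07734.

\end{thebibliography}

\end{document}
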